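\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp criterion for the singular Yamabe flow]
{A sharp criterion for long-time existence of Yamabe flow on spaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E99; 53C18; 35K67}

\begin{abstract}
We prove that on a connected manifold of finite volume the normalized Yamabe flow exists for all positive times, within the admissible metrics of bounded scalar curvature, if and only if the Yamabe constant at infinity is positive. The flow is unique. In particular, a positive Yamabe constant suffices by itself: we assume neither a Sobolev inequality, nor Schauder estimates, nor any integrability of the initial scalar curvature. The flow converges once its energy is at most the local Yamabe constant, and this threshold is optimal in every dimension $n\geq 3$. Our examples disprove a convergence criterion conjectured by Lye and Vertman.
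\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

The Yamabe problem asks for a metric of constant scalar curvature in the conformal class of a given Riemannian manifold $(M,g_0)$. Hamilton's parabolic approach to it is the normalized Yamabe flow
\begin{equation}\label{NYF}
\partial_t g=-(S-\rho)g,\qquad \rho:=\Vol_g(M)^{-1}\int_M S\,d\Vol_g,
\end{equation}
where $S$ denotes the scalar curvature of $g=g(t)$. On closed manifolds this flow exists for all time. Its convergence was studied by Ye \cite{Ye}, Schwetlick and Struwe \cite{SS}, and Brendle \cite{Br1,Br2}. \medskip

On open manifolds even existence is an issue. For complete metrics we refer to Ma and An \cite{MaAn} and Schulz \cite{Schulz}. Conical and edge singularities were treated by Bahuaud and Vertman \cite{BV1,BV2}, Shao \cite{Shao} and Roidos \cite{Roidos}. \medskip

Lye and Vertman \cite{LV} proved long-time existence under four assumptions: the Yamabe constant is positive; $(M,g_0)$ is admissible, so that it carries a Sobolev inequality; parabolic Schauder estimates hold; and the initial scalar curvature $S_0$ satisfies H\"older and integrability conditions. Carron, Lye and Vertman \cite{CLV} dispensed with the Schauder estimates. Their theorem, the most general one known to us, requires a positive Yamabe constant, an admissible metric with compact Ahlfors regular completion, and $S_0\in L^q$ for some $q>n/2$. \medskip

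We show that only the first of the four assumptions is needed, and only outside a compact set. In that form it is also necessary.

\begin{Thm}\label{main}
Let $(M,g_0)$ be a connected Riemannian manifold of dimension $n\geq 3$ and volume one. The following statements (to be made precise below) are equivalent.
\begin{enumerate}
\item The Yamabe constant at infinity $Y_\infty(M,g_0)$ is positive.
\item Some admissible metric conformal to $g_0$ has bounded scalar curvature.
\item There is an admissible Yamabe flow starting at $g_0$ for a short time.
\item There is an admissible Yamabe flow starting at $g_0$ for all time.
\end{enumerate}
If they hold, the admissible flow is unique. In particular, it exists for all time whenever $Y(M,g_0)>0$.
\end{Thm}

\noindent We now explain the terms used in the theorem, and then turn to convergence.

\subsection{Yamabe constants}
Manifolds are smooth and without boundary, and need not be complete. We write
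\[
a=\frac{4(n-1)}{n-2},\qquad p=\frac{n+2}{n-2},\qquad 2^*=p+1,\qquad \gamma=\frac{n-2}{n}.
\]
The conformal Laplacian of a metric $g$ is $L_g=-a\Delta_g+S_g$, and its quadratic form is $Q_g(f)=\int_M(a|\nabla f|^2+S_gf^2)\,d\Vol_g$. For open $U\subset M$ let
\[
Y(U):=\inf_{0\neq f\in C_c^\infty(U)}\frac{Q_g(f)}{\norm{f}^2_{L^{2^*}(M,g)}},\qquad Y(\varnothing):=+\infty .
\]
This depends only on the conformal class. With $Y_n$ the Yamabe constant of the round sphere, we set
\[
Y:=Y(M),\qquad Y_\infty:=\sup_{K\subset M\ \mathrm{compact}}Y(M\setminus K),\qquad Y_\ell:=\min\{Y_\infty,Y_n\}.
\]
Then $Y\leq Y_\ell$. The constant $Y_\infty$ is familiar from the non-compact Yamabe problem \cite{Kim}. When the metric completion of $M$ is compact and $Y_\ell>0$, the constant $Y_\ell$ is the local Yamabe constant of Akutagawa, Carron and Mazzeo \cite{ACM}; see Proposition \ref{criteria}.

\begin{Assump}\label{A}
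$(M,g_0)$ is connected, has volume one, and $Y_\infty>0$.
\end{Assump}

\subsection{Admissible metrics and admissible flows}
Let $H^1(M,g)$ be the space of $L^2$ functions with gradient in $L^2$. The next notion is that of \cite{LV}, where one also asks for a covering property by balls that holds automatically in finite volume.

\begin{Def}\label{adm}
A metric $g$ is admissible if it has finite volume, if $C_c^\infty(M)$ is dense in $H^1(M,g)$, and if there are $A,B>0$ such that
\begin{equation}\label{Sob}
\norm{f}_{2^*}^2\leq A\norm{\nabla f}_2^2+B\norm{f}_2^2\qquad\text{for all } f\in H^1(M,g).
\end{equation}
\end{Def}

\begin{Def}\label{admflow}
An admissible Yamabe flow starting at $g_0$ is a family of smooth metrics $g(t)$, $0\leq t<T$, with $g(0)=g_0$ and the following properties.
\begin{enumerate}
\item In the $C^\infty_{\loc}(M)$ topology, $g(t)$ is continuous on $[0,T)$ and continuously differentiable on $(0,T)$, where it solves \eqref{NYF}.
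\item For every $t>0$ the metric $g(t)$ is admissible and has volume one.
\item $S$ is bounded on $M\times I$ for every compact interval $I\subset(0,T)$.
\end{enumerate}
\end{Def}

The initial metric itself need not be admissible, and $S_0$ need not be integrable. Up to scaling, Theorem \ref{main} covers for example
\begin{itemize}
\item admissible metrics with $(S_0)_-\in L^{n/2}$, for any sign of $Y$, which includes the endpoint $q=n/2$ left out in \cite{CLV};
\item all compact stratified spaces with positive local Yamabe constant;
\item complete manifolds with cusps $ds^2+e^{-2s}k$ over closed manifolds $(N,k)$ of positive scalar curvature, where \eqref{Sob} fails initially;
\item every connected open subset of $\R^n$ of finite measure.
\end{itemize}
By uniqueness, our flow is the flow of \cite{LV,CLV} whenever those works apply. On a Euclidean domain it is a rescaling of the critical fast diffusion equation with Dirichlet condition. For smooth bounded domains that equation is well understood, see \cite{BF}, and bounds on the curvature up to the boundary are due to Jin and Xiong, see \cite{JX}.

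\subsection{Convergence and the local Yamabe constant}
In \cite{CLV} one finds, under the hypotheses recalled above, a concentration--compactness dichotomy, convergence of subsequences at low energy, and an eigenvalue criterion for convergence of the whole flow. We obtain the following.

\begin{Thm}\label{conv}
Let Assumption \ref{A} hold, and suppose that $\rho(t_0)\leq Y_\ell$ for some $t_0>0$. This is automatic if $Y\leq0$. Then there is an admissible metric $g_\infty$ of constant scalar curvature such that the conformal factor of $g(t)$ relative to $g_\infty$ tends to $1$ uniformly on $M$ as $t\to\infty$.
\end{Thm}

Lye and Vertman \cite[Section 6]{LV} conjectured that the right condition for convergence is $Y<Y_\ell$, under which \cite{ACM} solves the Yamabe problem on stratified spaces. The non-convergent example of \cite{CLV}, based on work of Viaclovsky \cite{Via}, has $Y=Y_\ell$. We show that the conjecture is false, and that the bound in Theorem \ref{conv} cannot be raised even when $Y<Y_\ell$.

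\begin{Thm}\label{counter}
There are admissible manifolds $(M,g_0)$, scalar-flat outside a compact set, with $0<Y<Y_\ell$, whose Yamabe flow $g(t)=u(t)^{\frac4{n-2}}g_0$ satisfies $u(t)\to0$ in $L^2(M,g_0)$ as $t\to\infty$. More precisely:
\begin{enumerate}
\item For every $n\geq5$, one can take the regular part of a compact space with two singular points, near which $g_0$ is an exact cone over a closed manifold.
\item For every $n\geq3$, there is one conformal class which, for every $\varepsilon>0$, contains such a metric with $\rho(0)<Y_\ell+\varepsilon$.
\end{enumerate}
\end{Thm}

\subsection{The strategy of the proof}
We do not use $g_0$ as the background metric. A ground state transform produces an admissible conformal metric $h$ which is scalar-flat outside a compact set. Relative to $h$, all the irregularity of $g_0$ sits in a conformal factor, of which we only know that it is smooth, positive and in the critical space $L^{2^*}$.

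The main step is to show that the flow regularizes such data at once. De Giorgi truncation gives an upper bound on the conformal factor. The lower bound and the curvature bound follow the scheme of \cite{SS,Br1,ACM,LV}, arranged here so that the initial curvature does not enter. Existence then follows by approximation, and uniqueness by an $L^1$ estimate.

\section{An admissible background metric}

If finitely many Lipschitz functions satisfy $\sum\eta_i^2=1$, then for compactly supported $f$ we have the localization formulae
\begin{equation}\label{IMS}
Q(f)=\sum_iQ(\eta_if)-a\int_M\sum_i|\nabla\eta_i|^2f^2,\qquad
\sum_i\norm{\eta_if}_{2^*}^2\geq\norm{f}_{2^*}^2 .
\end{equation}
We also recall that $Y(B_R(x))\to Y_n$ as $R\to0$ for every $x\in M$.

\begin{Prop}\label{criteria}
Let $(M,g)$ have finite volume.
\begin{enumerate}
\item If \eqref{Sob} holds on $C_c^\infty(M)$ and $(S_g)_-\in L^{n/2}$, then $Y_\infty>0$.
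\item Suppose the metric completion $\overline M$ is compact, and set
\[
y_\ell:=\inf_{x\in\overline M}\lim_{R\to0}Y(B_R(x)\cap M).
\]
Then $y_\ell\geq Y_\ell$, with equality if $y_\ell>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $f$ is supported in $M\setminus K$ and $W\in L^{n/2}$, then $\int|W|f^2\leq\norm{W}_{L^{n/2}(M\setminus K)}\norm{f}^2_{2^*}$, and the first factor is small for large $K$. Taking $W=1$ and $W=(S_g)_-$ proves (1).

Small balls around points of $\overline M\setminus M$ miss any given compact $K\subset M$, so $y_\ell\geq Y_\ell$. If $0<y<y_\ell$, cover $\overline M$ by finitely many balls with Yamabe constant above $y$. Then \eqref{IMS} gives $Q(f)\geq y\norm{f}_{2^*}^2-C\norm{f}_2^2$, and $Y_\infty\geq y$ follows as before. Since $y_\ell\leq Y_n$, this proves (2).
\end{proof}

\begin{Lem}\label{shift}
Let $0<y<Y_\ell$ and let $g$ be conformal to $g_0$. There is $0\leq V\in C_c^\infty(M)$ such that $Q_g(f)+\int Vf^2\,d\Vol_g\geq y\norm{f}_{2^*}^2$ for all $f\in C_c^\infty(M)$.
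\end{Lem}

\begin{proof}
Choose $K$ with $Y(M\setminus K)>y$, and cover $K$ by finitely many relatively compact balls with Yamabe constant above $y$. Apply \eqref{IMS} to a smooth partition subordinate to this cover of $M$, and take $V=a\sum|\nabla\eta_i|^2$.
\end{proof}

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by smooth connected domains, and cutoffs $\zeta_j\in C_c^\infty(\Omega_j)$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $\Omega_{j-1}$. If $M$ is closed, take $\Omega_j=M$.

\begin{Prop}\label{gauge}
Under Assumption \ref{A} there is an admissible metric $h=\phi^{\frac4{n-2}}g_0$ of volume one whose scalar curvature $S_h$ has compact support.
\end{Prop}

\begin{proof}
Take $y$ and $V$ from Lemma \ref{shift} for $g_0$, and write $q(f)=Q_{g_0}(f)+\int Vf^2\,d\Vol_{g_0}$. Fix $0\leq\psi\in C_c^\infty(\Omega_1)$, $\psi\neq0$. As $q$ is coercive on $H^1_0(\Omega_j)$, we can solve $(L_{g_0}+V)\phi_j=\psi$ in $\Omega_j$ with zero boundary values. By the maximum principle the $\phi_j$ are positive and increase with $j$. They are bounded in $L^{2^*}$, because $y\norm{\phi_j}_{2^*}^2\leq q(\phi_j)=\int\psi\phi_j$. Their limit $\phi\in L^{2^*}$ is therefore a smooth positive solution of $(L_{g_0}+V)\phi=\psi$. After scaling $\psi$, the metric $h$ has volume one. Its scalar curvature is $\phi^{-p}(\psi-V\phi)$.

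For Lipschitz $f$ with compact support, integration by parts gives
\[
y\norm{f}^2_{L^{2^*}(h)}\leq q(\phi f)=a\int_M|\nabla f|_h^2\,d\Vol_h+\int_M\psi\phi f^2\,d\Vol_{g_0}.
\]
This is \eqref{Sob} for such $f$. For $f=\chi_j:=\phi_j/\phi$, extended by zero, the identity becomes
\[
a\int_M|\nabla\chi_j|_h^2\,d\Vol_h=\int_M\psi\phi\,\chi_j(1-\chi_j)\,d\Vol_{g_0}\longrightarrow0 .
\]
Since $0\leq\chi_j\nearrow1$, we get $\chi_jf\to f$ in $H^1(M,h)$ for every bounded $f\in H^1(M,h)$. Truncation and mollification show that $C_c^\infty(M)$ is dense, and \eqref{Sob} extends to $H^1(M,h)$.
\end{proof}

From now on $h$ is any admissible conformal metric of volume one with compactly supported $S_h$. Unless indicated otherwise, $\Delta$, $L$, $Q$, $H^1$, the $L^q$ norms and the measure $d\mu$ refer to $h$. Admissibility provides Lipschitz functions $0\leq\chi_j\leq1$ of compact support with $\chi_j\to1$ almost everywhere and $\norm{\nabla\chi_j}_2\to0$.

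\begin{Lem}\label{linear}
The following hold on any connected admissible manifold of volume one.
\begin{enumerate}
\item If $f$ is smooth and $f,\Delta f$ are bounded, then $f\in H^1$ and $\int\langle\nabla f,\nabla\varphi\rangle=-\int\varphi\Delta f$ for all $\varphi\in H^1$.
\item The embedding $H^1\subset L^2$ is compact, and $\norm{f-\int f}_2\leq C\norm{\nabla f}_2$.
\item For $0<s\leq1$ we have $\norm{e^{s\Delta}}_{L^2\to L^\infty}\leq Cs^{-n/4}$. If $f\in H^1$ satisfies $-\Delta f\leq P$ weakly, with a constant $P\geq0$, then
\begin{equation}\label{sup}
\operatorname{ess\,sup}f\leq Cs^{-n/4}\norm{f}_2+sP .
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
Statement (1) follows from $\int\chi_j^2|\nabla f|^2\leq2\int|f\Delta f|+4\int f^2|\nabla\chi_j|^2$ and density. By \eqref{Sob}, bounded subsets of $H^1$ have uniformly small $L^2$ norm outside large compact sets. Rellich's theorem thus gives compactness, and the Poincar\'e inequality follows since $M$ is connected.

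The heat semigroup bound is a standard consequence of \eqref{Sob}, see \cite[Section 2.4]{Davies}. For $0\leq\varphi\in L^2$ we have $\frac{d}{ds}\int f\,e^{s\Delta}\varphi\geq-P\int\varphi$. Hence $f\leq e^{s\Delta}f+sP$, which gives \eqref{sup}.
\end{proof}

\section{The unnormalized flow and the evolution of the scalar curvature}

The unnormalized flow $\partial_\tau g=-Sg$ reads, for $g=v^{\frac4{n-2}}h$,
\begin{equation}\label{UYF}
\partial_\tau v^p=-\tfrac{n+2}4Lv .
\end{equation}
Along it
\begin{equation}\label{evol}
\partial_\tau S=(n-1)\Delta_gS+S^2,\qquad \partial_\tau\,d\Vol_g=-\tfrac n2S\,d\Vol_g .
\end{equation}
We call a smooth positive solution \emph{regular} on a time interval if $v$, $v^{-1}$ and $S$ are bounded on $M\times I$ for each compact subinterval $I$.

Where $v$ has two-sided bounds, \eqref{UYF} is uniformly parabolic. De Giorgi--Nash and Schauder theory \cite{LSU} then bound all derivatives locally, and do so up to the initial time where the initial data are smooth. We refer to this as \emph{local regularity}.

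The next lemma uses the usual exhaustion argument, cf.\ \cite{MaAn}. Its lower bound on $S$ is the B\'enilan--Crandall inequality \cite{BC}.

\begin{Lem}\label{short}
Let $g$ be a metric with $|S_g|\leq K$ and $S_g\geq-1/\tau_0$, where $K,\tau_0>0$. There is a smooth unnormalized flow on $[\tau_0,\tau_0+\frac1{2K}]$ starting at $g$, with $|S|\leq2K$ and $S\geq-1/\tau$.
\end{Lem}

\begin{proof}
Let $L_j=-a\Delta_g+\zeta_jS_g$. Solve $\partial_\tau v^p=-\frac{n+2}4L_jv$ on $\Omega_j$, with $v=1$ on the parabolic boundary. The compatibility conditions hold to all orders, so there is a smooth solution, which persists as long as $v$ has two-sided bounds \cite[Chapter V]{LSU}. The function
\[
R:=v^{-p}L_jv=-\tfrac4{n-2}\,\partial_\tau\log v
\]
vanishes on $\partial\Omega_j$ and initially equals $\zeta_jS_g$. Differentiation gives $\partial_\tau R=(n-1)\Delta_{g(\tau)}R+R^2$, where $g(\tau)=v^{\frac4{n-2}}g$. By the maximum principle, $\max\{-K,-1/\tau\}\leq R\leq2K$ on the stated interval. Thus $|\log v|\leq\frac{n-2}4$, and the solution exists on the whole interval. Local regularity lets us pass to a subsequential limit as $j\to\infty$.
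\end{proof}

\begin{Lem}\label{identity}
Along a regular flow $\nabla S\in L^2(M\times I)$ for compact $I$. If $F$ is $C^2$ near the closure of the range of $S$, then $\int F(S)\,d\Vol_g$ is locally absolutely continuous, with derivative
\[
\int_M\Bigl(-(n-1)F''(S)|\nabla S|_g^2+F'(S)S^2-\tfrac n2SF(S)\Bigr)d\Vol_g .
\]
\end{Lem}

\begin{proof}
Differentiate $\int\chi_j^2F(S)\,d\Vol_g$ using \eqref{evol}. We obtain the stated integrand times $\chi_j^2$, and the extra term $-2(n-1)\int\chi_jF'(S)\langle\nabla\chi_j,\nabla S\rangle_g\,d\Vol_g$. For $F(S)=S^2$, the Cauchy--Schwarz inequality bounds $\chi_j\nabla S$ in $L^2(M\times I)$ uniformly in $j$. So $\nabla S\in L^2(M\times I)$, and for general $F$ the time integral of the extra term tends to zero.
\end{proof}

For a regular flow put $w:=\Vol_g(M)^{2/n}$ and $\rho:=\Vol_g(M)^{-\gamma}\int S\,d\Vol_g$. Then $\rho$ is the average scalar curvature of the unit volume metric $g/w$. By Lemma \ref{linear}, $\rho=Q(v)/\norm{v}_{2^*}^2\geq-\norm{S_h}_\infty$. Taking $F=1$ and $F(S)=S$ gives
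\begin{equation}\label{wrho}
w'=-\rho\leq\norm{S_h}_\infty,\qquad
\rho'=-\tfrac{n-2}2\Vol_g(M)^{-\gamma}\int_M(S-\rho/w)^2\,d\Vol_g\leq0 .
\end{equation}

\section{Uniform bounds on the solution and the scalar curvature}

In this section we fix a precompact set $\mathcal U\subset L^{2^*}$ and numbers $0<\delta<T$ and $\nu>0$. We consider all solutions of \eqref{UYF} such that
\begin{equation}\label{hyp}
\begin{split}
&v\text{ is regular on }[0,T']\text{ for some }T'\in[\delta,T],\\
&v(0)\in\mathcal U,\qquad S\geq-1/\tau,\qquad\Vol_g(M)\geq\nu .
\end{split}
\end{equation}
Constants depend only on $h,\mathcal U,\delta,T,\nu$. By \eqref{wrho} the volume is bounded above.

\begin{Prop}\label{upper}
Under \eqref{hyp} we have $v\leq C$ on $M\times[\delta/2,T']$. Moreover, the functions $v(\tau)^{2^*}$, $0\leq\tau\leq T'$, are uniformly integrable, uniformly over all such solutions.
\end{Prop}

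\begin{proof}
For $k>0$ let $\Phi_k(s)=\int_0^spr^{p-1}(r-k)_+\,dr$. Then
\begin{equation}\label{Phi}
c\,s^{p-1}(s-k)_+^2\leq\Phi_k(s)\leq p\,s^{p-1}(s-k)_+^2,\qquad\partial_k\Phi_k(s)=-(s^p-k^p)_+ .
\end{equation}
For $\kappa>0$ set $k=\kappa e^\tau$, $f=(v-k)_+$ and $E_\kappa(\tau)=\int\Phi_k(v)\,d\mu$. We test \eqref{UYF} with $f$, and use $vf=f^2+kf$ and $(v^p-k^p)_+\geq k^{p-1}f$. This gives
\[
E_\kappa'\leq-c\norm{\nabla f}_2^2+C\norm{f}_2^2+(Ck-k^p)\int_Mf\,d\mu .
\]
We have $\norm{f}_2^2\leq\mu(v>k)^{2/n}\norm{f}_{2^*}^2$ and $\mu(v>k)\leq C\kappa^{-2^*}$. So by \eqref{Sob} there is $\kappa_0$ such that the first of the following inequalities holds for $\kappa\geq\kappa_0$; the second is H\"older's:
\begin{equation}\label{Ek}
E_\kappa'\leq-c\norm{f}_{2^*}^2,\qquad
E_\kappa\leq p\Bigl(\int_{\{v>k\}}v^{2^*}d\mu\Bigr)^{2/n}\norm{f}_{2^*}^2 .
\end{equation}
In particular, by \eqref{Phi},
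\[
c\int_{\{v(\tau)>2\kappa e^T\}}v(\tau)^{2^*}d\mu\leq E_\kappa(\tau)\leq E_\kappa(0)\leq p\int_{\{v(0)>\kappa\}}v(0)^{2^*}d\mu\leq\varepsilon(\kappa).
\]
Here $0<\varepsilon(\kappa)\to0$ as $\kappa\to\infty$, because $\mathcal U$ is precompact. This proves the uniform integrability.

Now fix $\kappa\geq\kappa_0$, and write $\varepsilon=\varepsilon(\kappa)$, $\kappa_j=(2-2^{-j})\kappa$ and $E_j=E_{\kappa_j}$. Where $v>\kappa_{j+1}e^\tau$ we have $v-\kappa_je^\tau\geq2^{-j-2}v$. The integral of $v^{2^*}$ over this set is thus at most $C4^jE_j$, and \eqref{Ek} yields
\[
E_{j+1}\leq-C_1(4^jE_j)^{2/n}E_{j+1}' .
\]
Define $\tau_0=0$ and $\tau_{j+1}=\tau_j+C_1(2^{-j}\varepsilon)^{2/n}\log8$. Since $E_{j+1}\leq E_j$, induction gives $E_j\leq8^{-j}\varepsilon$ for $\tau\geq\tau_j$. We have $\tau_j\leq C\varepsilon^{2/n}$, which is at most $\delta/2$ if $\kappa$ is large. Then $E_{2\kappa}=0$ for $\tau\geq\delta/2$, so $v\leq2\kappa e^T$ there.
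\end{proof}

\begin{Prop}\label{lower}
Under \eqref{hyp} we have $v\geq c>0$ on $M\times[\delta/2,T']$.
\end{Prop}

\begin{proof}
Fix such a time. We have $-a\Delta v=Sv^p-S_hv$, with $S\geq-2/\delta$ and $v\leq C$. Hence $\Delta v\leq Pv$ for a uniform constant $P$. Let $f=\log v$ and $\bar f=\int f\,d\mu$. Testing with $1/v\in H^1$ gives $\norm{\nabla f}_2^2\leq P$, so that $\norm{f-\bar f}_2\leq C$. Since $\Delta f\leq P$, we can apply \eqref{sup} to $\bar f-f$ and get $f\geq\bar f-C$.

Finally, $\int v^{2^*}d\mu\geq\nu$ and $v\leq C$ imply that $\{v^{2^*}\geq\nu/2\}$ has measure at least $c$. Together with $\norm{f-\bar f}_2\leq C$, this gives $\bar f\geq-C$.
\end{proof}

\begin{Prop}\label{curv}
Under \eqref{hyp} we have $|S|\leq C$ on $M\times[\delta,T']$.
\end{Prop}

\begin{proof}
In this proof norms refer to $g(\tau)$. By the last two propositions, \eqref{Sob} holds for $g(\tau)$ with uniform constants when $\tau\geq\delta/2$. For these times let $z=S+1+2/\delta\geq1$ and $I_q=\int z^q\,d\Vol_g$. Lemma \ref{identity}, and \eqref{Sob} applied to $z^{q/2}$, give for $q\geq5/4$
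\begin{equation}\label{Iq}
I_q'+2c\norm{z}_{q/\gamma}^q\leq\left(q-\tfrac n2\right)I_{q+1}+CqI_q ,
\end{equation}
with $c$ and $C$ independent of $q$.

First take $q=(2n-1)/4$, so that $q<n/2<q/\gamma$. By H\"older's inequality, $I_q'\leq-c'I_q^{1+1/q}+CI_q$. Hence $I_q\leq C$ for $\tau\geq5\delta/8$, whatever its value at time $\delta/2$. Integrating \eqref{Iq}, we find a time in $[5\delta/8,6\delta/8]$ at which $\norm{z}_{q/\gamma}\leq C$, and thus $I_{n/2}\leq C$.

Next take $q=n/2$ and put $r=n/(2\gamma)$. Gronwall's lemma and \eqref{Iq} give
\begin{equation}\label{Lr}
\int_{6\delta/8}^{T'}\norm{z}_r^{n/2}\,d\tau\leq C .
\end{equation}
In particular $I_r\leq C$ at some time in $[6\delta/8,7\delta/8]$. For any $q$, H\"older's inequality gives $I_{q+1}\leq\norm{z}_r\bigl(\norm{z}_{q/\gamma}^q\bigr)^\gamma I_q^{2/n}$. By Young's inequality, \eqref{Iq} becomes
\begin{equation}\label{Iq2}
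I_q'+c\norm{z}_{q/\gamma}^q\leq Cq^{n/2}\bigl(1+\norm{z}_r^{n/2}\bigr)I_q .
\end{equation}
Taking $q=r$ and using \eqref{Lr}, we obtain $I_r\leq C$ on $[7\delta/8,T']$. On that interval the right hand side of \eqref{Iq2} is at most $Cq^{n/2}I_q$.

It remains to iterate. Let $q_j=r\gamma^{-j}$ and $d_j=d_0\gamma^{jn/2}$, where $\sum d_j=\delta/8$. Let $s_0=7\delta/8$ and $s_{j+1}=s_j+d_j$, and let $N_j$ be the supremum of $\norm{z}_{q_j}$ over $[s_j,T']$. Note that $d_jq_j^{n/2}$ is independent of $j$. Given $\tau\geq s_{j+1}$, integrate \eqref{Iq2} with $q=q_j$ over $[\tau-d_j,\tau]$. We find a time $s$ in this interval with $\norm{z(s)}_{q_{j+1}}^{q_j}\leq Cd_j^{-1}N_j^{q_j}$. Then \eqref{Iq2} with $q=q_{j+1}$ gives $I_{q_{j+1}}(\tau)\leq CI_{q_{j+1}}(s)$. Therefore $N_{j+1}\leq(C/d_j)^{1/q_j}N_j$, and the product of these factors converges.
\end{proof}

\begin{Cor}\label{continue}
Let $g$ be conformal and uniformly equivalent to $h$, with bounded scalar curvature $S_g\geq-1/\tau_0$, where $\tau_0>0$. There is a regular flow on an interval $[\tau_0,T)$ which starts at $g$ and has $S\geq-1/\tau$, such that either $T=\infty$, or the volume tends to zero as $\tau\to T$.
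\end{Cor}

\begin{proof}
Apply Lemma \ref{short} repeatedly, with $K_i=1+\norm{S(\tau_i)}_\infty$ and $\tau_{i+1}=\tau_i+1/(2K_i)$. The pieces join smoothly, since the equation determines all time derivatives. If $T=\lim\tau_i$ is finite, then $K_i\to\infty$. By Proposition \ref{curv} the volume is then not bounded below on $[\tau_0,T)$, and by \eqref{wrho} it tends to zero.
\end{proof}

\section{Long-time existence and uniqueness of the normalized flow}\label{long}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (4) implies (3), and (3) implies (2). By Proposition \ref{criteria}, (2) implies (1). Assume (1), take $h$ from Proposition \ref{gauge}, and write $g_0=v_0^{\frac4{n-2}}h$. Then $v_0$ is smooth and positive, and $\norm{v_0}_{2^*}=1$. \medskip

\noindent\emph{Step 1: approximation.}
The functions $v_{0,j}=\zeta_jv_0+1-\zeta_j$ converge to $v_0$ in $L^{2^*}$, and each equals $1$ outside a compact set. After a shift in time, Corollary \ref{continue} gives regular flows $v_j$ on $[0,T_j)$ with these initial values and $S\geq-1/\tau$. Their volumes are uniformly bounded for $\tau\leq1$. Hence so is the absolute value of
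\[
\frac{d}{d\tau}\int_Mv_j^p\,d\mu=-\frac{n+2}4\int_MS_hv_j\,d\mu .
\]
It follows that there are $\tau_*,\nu>0$, independent of $j$, such that the volumes stay above $\nu$ for $\tau\leq\tau_*$. In particular $T_j>\tau_*$. Propositions \ref{upper}--\ref{curv} bound $v_j$, $v_j^{-1}$ and the scalar curvatures on $M\times[\delta,\tau_*]$, for each $\delta>0$ and uniformly in $j$. \medskip

\noindent\emph{Step 2: local bounds near $\tau=0$.}
Let $B$ be a small geodesic ball of $h$ with radius $r$, and let $\omega=r^2-d^2$, where $d$ is the distance to its centre. On $B$ consider $k_1=\omega^{-2}h$ and $k_2=\omega^{\frac8{n-2}}h$. The scalar curvature of $k_1$ is bounded. That of $k_2$ equals $\omega^{-2p}L(\omega^2)$, which is negative near $\partial B$ and thus bounded above. Write the $j$-th flow on $B$ as $U_ik_i$, $i=1,2$. Then
\[
\partial_\tau U_i=aU_i^{-\frac{n-2}4}\Delta_{k_i}U_i^{\frac{n-2}4}-S_{k_i} ,
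\]
and $U_1\to0$, $U_2\to\infty$ at $\partial B$. By the maximum principle,
\[
\max U_1(\tau)\leq\max U_1(0)+C_B\tau,\qquad\min U_2(\tau)\geq\min U_2(0)-C_B\tau .
\]
For large $j$ we have $v_{0,j}=v_0$ on $B$. So on the ball of half the radius, $v_j$ has uniform two-sided bounds for a uniform positive time.

By Step 1 and local regularity, a subsequence converges in $C^\infty_{\loc}(M\times[0,\tau_*])$. The limit $v$ has $v(0)=v_0$, is regular on $(0,\tau_*]$, and satisfies $S\geq-1/\tau$. The uniform integrability in Proposition \ref{upper} passes to the limit. Hence $v(\tau)\to v_0$ in $L^{2^*}$, and $w(\tau)\to1$, as $\tau\to0$. We extend $v$ to $[0,T)$ by Corollary \ref{continue}. \medskip

\noindent\emph{Step 3: normalization.}
Set
\begin{equation}\label{rescale}
t(\tau)=\int_0^\tau\frac{ds}{w(s)},\qquad g(t)=w(\tau)^{-1}v(\tau)^{\frac4{n-2}}h .
\end{equation}
By \eqref{wrho} this solves \eqref{NYF} with volume one. For $t>0$ the metric $g(t)$ is uniformly equivalent to $h$, and therefore admissible. So $g(t)$ is an admissible flow starting at $g_0$.

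If $T=\infty$, then $w\leq1+\norm{S_h}_\infty\tau$. If $T<\infty$, then $w(\tau)=\int_\tau^T\rho\leq\rho(\tau_*)(T-\tau)$ for $\tau\geq\tau_*$. In both cases $t(\tau)\to\infty$ as $\tau\to T$. This proves (4). \medskip

\noindent\emph{Step 4: uniqueness.}
Let $g(t)$ be any admissible flow starting at $g_0$. It is conformal to $g_0$. Integrating \eqref{NYF} at one point of $M$ shows that $\int_0^t\rho$ converges. Put $w=\exp(-\int_0^t\rho)$ and $\tau=\int_0^tw$. Then $wg=v^{\frac4{n-2}}h$ solves \eqref{UYF} and has volume $w^{n/2}$, and $g(t)$ is recovered from $v$ by \eqref{rescale}. So it suffices to show that $v$ is unique.

As $\tau\to0$ we have $v(\tau)\to v_0$ locally uniformly and $\norm{v(\tau)}_{2^*}\to1$. Hence $v(\tau)\to v_0$ in $L^{2^*}$. Since $S$ is bounded on compact subintervals of positive times, $\partial_\tau v^p$ is dominated there by a fixed $L^1$ function. In particular $\Delta v(\tau)\in L^1$.

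We also have $v(\tau)\in H^1$ for $\tau>0$. Indeed, choose $\xi_j\in C_c^\infty(M)$ converging to $1$ in $H^1(M,wg)$. Then $v\xi_j\to v$ in $L^{2^*}$, and $Q(v\xi_j)=Q_{wg}(\xi_j)$ is bounded.

Let $v_1,v_2$ be two such solutions, and let $f=v_1-v_2$ at a fixed positive time. If $\beta$ is smooth, bounded and non-decreasing, then
\[
\int_M\chi_j\beta(f)\Delta f\,d\mu\leq-\int_M\beta(f)\langle\nabla\chi_j,\nabla f\rangle\,d\mu\longrightarrow0 .
\]
Letting $\beta$ approach the sign function, we get $\int\operatorname{sgn}(f)\Delta f\,d\mu\leq0$. Thus $D(\tau)=\norm{v_1^p-v_2^p}_1$ satisfies, on any compact interval $[0,\tau_1]$ of common existence,
\[
D'\leq\tfrac{n+2}4\int_M|S_h|\,|v_1-v_2|\,d\mu\leq CD .
\]
The last step holds because $v_1$ and $v_2$ are bounded below on the compact set $\operatorname{supp}S_h\times[0,\tau_1]$. Since $D(\tau)\to0$ as $\tau\to0$, we conclude that $D\equiv0$.
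\end{proof}

\section{Convergence below the local Yamabe constant}

We keep Assumption \ref{A} and write the normalized flow as $g(t)=u(t)^{\frac4{n-2}}h$. By \eqref{wrho}, the energy $\rho=Q(u)$ decreases to a finite limit $\rho_\infty$, and
\begin{equation}\label{diss}
\partial_t\rho=-\tfrac{n-2}2\,\Theta^2,\qquad\Theta(t):=\norm{S-\rho}_{L^2(M,g(t))} .
\end{equation}
In particular $u(t)$ is bounded in $H^1$ for $t\geq1$, and $\int_1^\infty\Theta^2\,dt<\infty$. The next lemma is the usual compactness argument, cf.\ \cite{SS,CLV}.

\begin{Lem}\label{limits}
If $t_i\to\infty$ and $u(t_i)\to u_*$ weakly in $H^1$, then $Lu_*=\rho_\infty u_*^p$. If $\rho_\infty<Y_\ell$, then also $u(t_i)\to u_*$ in $L^{2^*}$.
\end{Lem}

\begin{proof}
We have $\norm{\partial_tu^{2^*/2}}_2=\frac n4\Theta$, and $\int_{t_i}^{t_i+1}\Theta\,dt\to0$. Moving $t_i$ within $[t_i,t_i+1]$ therefore changes $u(t_i)$ by $o(1)$ in $L^{2^*}$, and we may assume $\Theta(t_i)\to0$. Write $u_i=u(t_i)$. By H\"older's inequality, the associated bilinear form satisfies
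\[
\Bigl|Q(u_i,\varphi)-\rho(t_i)\int_Mu_i^p\varphi\,d\mu\Bigr|\leq\Theta(t_i)\norm{\varphi}_{2^*}\qquad\text{for }\varphi\in H^1 .
\]
Since $u_i\to u_*$ in $L^2$, we have $u_i^p\to u_*^p$ weakly in $L^{2n/(n+2)}$. The equation follows.

Let $f_i=u_i-u_*$ and $m=1-\norm{u_*}_{2^*}^{2^*}\in[0,1]$. Taking $\varphi=f_i$ gives $Q(f_i)\to\rho_\infty m$. The Brezis--Lieb lemma gives $\norm{f_i}_{2^*}^{2^*}\to m$. By Lemma \ref{shift}, $ym^\gamma\leq\rho_\infty m$ for all $0<y<Y_\ell$. If $\rho_\infty<Y_\ell$, this forces $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Suppose first that $Y\leq0$. The lowest eigenvalue $\lambda$ of $L$ is then non-positive, since otherwise \eqref{Sob} would give $Y>0$. If $\varphi\geq0$ is a corresponding eigenfunction, then $\int v^p\varphi\,d\mu$ is non-decreasing along \eqref{UYF}. The volume thus stays bounded below, and $T=\infty$ in Section \ref{long}. From $w'=-\rho$ and $w>0$ we get $\rho_\infty\leq0<Y_\ell$.

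In general, if $\rho_\infty=\rho(t_0)$, the flow is stationary from $t_0$ on. So we may assume $\rho_\infty<Y_\ell$. \medskip

\noindent\emph{Step 1: uniform bounds.}
By Lemma \ref{limits}, the set $\mathcal U=\{u(i):i=1,2,\dots\}$ is precompact in $L^{2^*}$. The unnormalized flow starting at $g(i)$ is a rescaled time shift of the flow of Section \ref{long}, so it is regular and has $S\geq-1/\tau$. For $t\in[i,i+2]$, the function $w=\exp(-\int_i^t\rho)$ has two-sided bounds independent of $i$. Propositions \ref{upper}--\ref{curv} therefore bound $u$, $u^{-1}$ and $S$ on $[i+1,i+2]$, uniformly in $i$. Hence $\Delta u$ is uniformly bounded for $t\geq2$, and \eqref{sup} gives
\begin{equation}\label{interp}
\norm{u(t)-u(t')}_\infty\leq Cs^{-n/4}\norm{u(t)-u(t')}_2+Cs,\qquad t,t'\geq2,\quad0<s\leq1 .
\end{equation}
So $u(t)$ converges uniformly along a sequence $t_i\to\infty$. The limit defines an admissible metric $g_\infty$ of volume one and scalar curvature $\rho_\infty$. For the rest of the proof we use $g_\infty$ as the background metric, so that this limit is the function $1$. \medskip

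\noindent\emph{Step 2: a \L ojasiewicz--Simon inequality.}
We follow Simon's reduction \cite{Simon}, as used in \cite{Br1}, working in the Banach space $\mathcal D=\{f\in H^1\cap L^\infty:\Delta f\in L^\infty\}$. Let $J(u)=\frac12Q(u)-\frac{\rho_\infty}{2^*}\int u^{2^*}d\mu$. Its $L^2$ gradient is $J'(1+f)=\mathcal Af-N(f)$, where
\[
\mathcal A=-a\Delta-(p-1)\rho_\infty,\qquad N(f)=\rho_\infty\bigl((1+f)^p-1-pf\bigr).
\]
The map $N$ is analytic near $0\in L^\infty$ and vanishes there to second order.

By Lemma \ref{linear}, $\ker\mathcal A$ is finite-dimensional and consists of bounded functions. Let $\Pi$ be the orthogonal projection onto it. The operator $G=(\mathcal A+\Pi)^{-1}$ is bounded from $L^2$ to the domain of $\Delta$. It is also bounded from $L^\infty$ to $\mathcal D$. Indeed, if $-\Delta f=\lambda f+b$ with $\lambda$ constant and $b$ bounded, then $f=e^{\lambda}e^{\Delta}f+\int_0^1e^{\lambda s}e^{s\Delta}b\,ds$, and Lemma \ref{linear} applies.

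By the analytic implicit function theorem, for small $\xi\in\ker\mathcal A$ there is a small solution $f_\xi\in\mathcal D$ of $f_\xi=G(\xi+N(f_\xi))$, depending analytically on $\xi$. The function $j(\xi)=J(1+f_\xi)$ is analytic. \L ojasiewicz's inequality gives $\theta\in(0,\frac12]$ with $|j(\xi)-j(0)|^{1-\theta}\leq C|\nabla j(\xi)|$ near $0$.

Let $f\in\mathcal D$ have small supremum norm. Set $\xi=\Pi f$, $e=f-f_\xi$ and $d=\norm{J'(1+f)}_2$. Then
\[
e=G\bigl(J'(1+f)+N(f)-N(f_\xi)\bigr),
\]
so that $\norm{e}_2+\norm{\Delta e}_2\leq Cd$. As $J'(1+f_\xi)=\Pi e$, we obtain $|\nabla j(\xi)|\leq Cd$, and Taylor's formula gives $|J(1+f)-j(\xi)|\leq Cd^2$. Hence, for $d$ in a bounded range,
\begin{equation}\label{LS}
|J(1+f)-J(1)|^{1-\theta}\leq Cd .
\end{equation}

\noindent\emph{Step 3: convergence.}
Along the flow, $J(u)-J(1)=\frac12(\rho-\rho_\infty)$ and $J'(u)=(S-\rho_\infty)u^p$. Thus $d\leq C\Theta+C(\rho-\rho_\infty)$. If $t$ is large and $u(t)$ is uniformly close to $1$, then \eqref{LS} gives $(\rho-\rho_\infty)^{1-\theta}\leq C\Theta$. Unless the flow has become stationary, \eqref{diss} then yields
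\[
-\partial_t(\rho-\rho_\infty)^\theta\geq c\,\Theta\geq c'\norm{\partial_tu}_2 .
\]
So, as long as $u$ stays in this neighbourhood of $1$, the $L^2$ length of its path after time $t_i$ is at most $C(\rho(t_i)-\rho_\infty)^\theta$. By \eqref{interp}, for large $i$ it never leaves the neighbourhood, and it converges uniformly to $1$.
\end{proof}

\section{Non-convergence above the local Yamabe constant}

Both examples combine Lemma \ref{limits} with an identity of Pohozaev type. In both we may take $h=g_0$. By Corollary \ref{continue} and uniqueness, the flow is then regular up to $t=0$. Since $H^1\subset L^2$ is compact, it suffices to show that every weak limit $u_*$ vanishes.

We use the following formula. If the metrics $k_s$ on a manifold $N$ all have the same volume form, then the scalar curvature of $ds^2+k_s$ on $\R\times N$ is
\begin{equation}\label{slices}
S_{k_s}-\tfrac14|\partial_sk_s|^2_{k_s} .
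\end{equation}

\begin{proof}[Proof of Theorem \ref{counter} (1)]
Let $m=n-4$ and $N=\Sp^3\times\R^m/\mathbb Z^m$. For $1\leq\epsilon<2$, let $b_\epsilon$ be the Berger metric obtained by multiplying the length of the Hopf fibres of the unit sphere by $\epsilon$. Its scalar curvature is $8-2\epsilon^2$. Choose a smooth $\epsilon\colon[0,1]\to[1,2)$ with $\epsilon(0)=\epsilon(1)=1$. For $\sigma\in[0,1]$ define
\[
k_\sigma=\lambda^2b_{\epsilon(\sigma)}+l^2g_{\mathrm{flat}},\qquad\lambda^2=\frac{8-2\epsilon(\sigma)^2}{6+\sigma}\leq1,\qquad\lambda^3\epsilon(\sigma)\,l^m=1 .
\]
These metrics are invariant under $SU(2)\times\R^m$ and share their volume form, and $S_{k_\sigma}=6+\sigma$. Also $l\geq1/2$. The end points $k_0,k_1$ do not depend on the choice of $\epsilon$.

Let $\sigma\colon\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\sigma(0)=1/2$. On $M=\R\times N$ put $g_\eta=ds^2+k_{\sigma(\eta s)}$. By \eqref{slices}, its scalar curvature is
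\[
R(s)=6+\sigma-\tfrac14\eta^2(\sigma')^2|\partial_\sigma k|^2,\qquad R'(s)=\eta\,\sigma'(\eta s)\bigl(1+O(\eta^2)\bigr).
\]
For small $\eta$, the function $R$ is thus non-decreasing from $6$ to $7$. Since $g_\eta$ has bounded geometry and $R\geq6$, we have $Y>0$. The constant $Y_\ell>0$ depends only on the two cylinders over $k_0$ and $k_1$, and so not on $\epsilon$ or $\eta$.

On the cylinder over $k_{1/2}$, take a fixed test function supported in a Euclidean ball of radius $1/5$ in $\R\times(\R^m/\mathbb Z^m,l^2g_{\mathrm{flat}})$, constant along $\Sp^3$. The spheres have volume comparable to $\lambda^3$, so its Yamabe quotient is at most $C\lambda^{6/n}$. This tends to zero as $\epsilon(1/2)\to2$. Choosing first $\epsilon(1/2)$ close to $2$, and then $\eta$ small, we obtain $0<Y<Y_\ell$.

Let $g_0=f_0(s)^{\frac4{n-2}}g_\eta$ have volume one, where $f_0>0$ is a multiple of $\exp(-|s|\sqrt{R(\pm\infty)/a})$ near $\pm\infty$. Both ends of $g_0$ are exact scalar-flat cones, and $g_0$ is admissible. By uniqueness the flow is invariant under $SU(2)\times\R^m$. For any weak limit $u_*$, the function $f=f_0u_*\geq0$ therefore depends only on $s$. It lies in $H^1(\R)$, by the conformal invariance of $Q$ and $R\geq6$. By Lemma \ref{limits},
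\[
-af''+Rf=\rho_\infty f^p .
\]
Multiplying by $f'$ and integrating gives $\int_\R R'f^2\,ds=0$. Thus $f$ vanishes on an interval, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} (2)]
Let $M=(B_4\setminus\{0\})/\{\pm1\}$, where $B_4\subset\R^n$ is the open ball of radius $4$, and set $Y_*=2^{-2/n}Y_n$. Lifting to $\R^n$ shows that, for the flat metric, every open subset of $M$ has Yamabe constant at least $Y_*$. Equality holds for punctured neighbourhoods of the origin.

Fix a metric $k$ on $\R^n$, Euclidean outside $B_{1/2}$, whose Yamabe constant $y_0$ lies in $(0,Y_*)$. To find one, prescribe on a small cube the metric
\[
dx_1^2+e^{2\sin(jx_1)}dx_2^2+e^{-2\sin(jx_1)}dx_3^2+dx_4^2+\dots+dx_n^2 .
\]
By \eqref{slices}, the Yamabe constant is negative for large $j$. Now interpolate linearly with the Euclidean metric. The Yamabe constant equals that of the conformal compactification on $\Sp^n$, so it varies continuously \cite[4.31]{Besse}.

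Fix $x_0$ with $|x_0|=2$, and let $D_r\subset M$ be the image of $B_r(x_0)$, $r\leq1$. Let $g_\delta$ be the flat metric on $M$, with $D_\delta$ replaced by a rescaled copy of $(B_1,k)$. For $g_\delta$ we have $Y_\ell=Y_*$ and $Y(D_1)\geq y_0$. Moreover $Y(D_1)\to y_0$ as $\delta\to0$, so $Y<Y_\ell$ for small $\delta$. In Steps 1 and 2, the form $Q$, the operator $L$ and all norms refer to $g_\delta$. \medskip

\noindent\emph{Step 1: an energy barrier.}
Let $r=2^{-J}$ with $J\in\mathbb N$, let $\delta\leq r^2$, and let $f\in H_0^1(M,g_\delta)$ have $\norm{f}_{2^*}=1$. We call the integral of $|f|^{2^*}$ over a set its mass. Each of $D_r\setminus D_{r^2}$ and $D_1\setminus D_r$ contains a dyadic annulus of mass at most $1/J$. The outer boundaries of these two annuli divide $M$ into an inner, a middle and an outer region, of masses $m_1,m_2,m_3$.

Apply \eqref{IMS} with three functions whose gradients are supported in the two annuli and have bounded $L^n$ norm. The middle function is supported in a Euclidean annulus. We get, with $C=C(n)$,
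\begin{equation}\label{three}
Q(f)\geq y_0m_1^\gamma+Y_nm_2^\gamma+Y_*m_3^\gamma-CJ^{-\gamma}.
\end{equation}
In particular $Y>0$ for large $J$.

Suppose that $D_r$ has mass $\alpha$. Then $(m_1,m_3)\in[0,\alpha]\times[0,1-\alpha]$. The sum of the first three terms in \eqref{three} is concave on this rectangle. For small $\alpha>0$ it exceeds $Y_*$ at all four corners, because $\gamma<1$ and $Y_n>Y_*$. We fix such an $\alpha$, so small that also $Y_n\alpha^{2/n}\leq y_0/2$ and that the $\varepsilon$-regularity theorem used in Step 2 applies. We then fix $J$ large. There is $c_0\in(0,Y_n-Y_*)$ such that, for all $\delta\leq r^2$,
\begin{equation}\label{barrier}
\norm{f}_{2^*}=1,\quad\int_{D_r}|f|^{2^*}=\alpha\quad\Longrightarrow\quad Q(f)\geq Y_*+c_0 .
\end{equation}

\noindent\emph{Step 2: no solutions behind the barrier.}
We claim that for small $\delta$ there is no positive $f\in H_0^1(M,g_\delta)$ with
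\begin{equation}\label{nosol}
Lf=\rho f^p,\qquad0<\rho\leq Y_n,\qquad\int_{D_r}f^{2^*}\leq\alpha .
\end{equation}
Suppose that $f_j,\rho_j$ are such solutions for a sequence $\delta_j\to0$. Lift $f_j$ to an even function on $B_4$. A point has zero capacity, so by the Brezis--Kato theorem \cite{BK} and elliptic regularity, $f_j$ is $C^2$ across the origin and up to $\partial B_4$, where it vanishes.

The potential $\rho_jf_j^{p-1}$ has $L^{n/2}(D_r)$ norm at most $Y_n\alpha^{2/n}$. By the standard $\varepsilon$-regularity theorem, the $f_j$ are locally uniformly bounded in $B_r(x_0)\setminus\{x_0\}$. Fix $x_1\in\partial B_{r/2}(x_0)$ and put $F_j=f_j/f_j(x_1)$. Then $LF_j=\kappa_jF_j^p$ with $\kappa_j>0$ bounded. By Harnack's inequality, a subsequence converges in $C^2_{\loc}(B_r(x_0)\setminus\{x_0\})$ to a positive solution of $-a\Delta F=\kappa F^p$, with $\kappa\geq0$.

Let $\zeta\in C_c^\infty(D_r)$ equal $1$ on $D_{r/2}$. Testing with $\zeta^2F_j$ gives
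\[
y_0\norm{\zeta F_j}_{2^*}^2\leq Q(\zeta F_j)\leq\tfrac{y_0}2\norm{\zeta F_j}_{2^*}^2+C .
\]
So $F$ is in $L^{2^*}$ near $x_0$, and by Caccioppoli's inequality it is in $H^1$ there. It therefore extends to a $C^2$ solution across $x_0$.

For any Euclidean solution of $-a\Delta F=\kappa F^p$, the Pohozaev field
\[
a\Bigl(x\cdot\nabla F+\frac{n-2}2F\Bigr)\nabla F-\Bigl(\frac a2|\nabla F|^2-\frac\kappa{2^*}F^{2^*}\Bigr)x
\]
is divergence free. For the limit $F$, its flux through $\partial B_{r/2}(x_0)$ vanishes. Applying the divergence theorem to the field of $F_j$ on $B_4\setminus(B_{r/2}(x_0)\cup B_{r/2}(-x_0))$, we get $\int_{\partial B_4}|\nabla F_j|^2\to0$. But $F_j$ is superharmonic on this domain, and uniformly bounded below on its two inner boundary spheres. Comparison with a fixed harmonic function and Hopf's lemma give a contradiction. This proves the claim. \medskip

\noindent\emph{Step 3: the flow.}
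Fix a small $\delta$, and let $\phi^{\frac4{n-2}}g_\delta$ be an admissible metric as in Proposition \ref{gauge}. Since $Y>0$, multiplication by $\phi$ identifies its space $H^1$ with $H_0^1(M,g_\delta)$. Given $0<\varepsilon<c_0$, choose $0\leq f\in C_c^\infty(M\setminus\overline{D_1})$ with Yamabe quotient below $Y_*+\varepsilon$. For small $\beta>0$, let $g_0$ be the unit volume multiple of $(f+\beta\phi)^{\frac4{n-2}}g_\delta$. It is admissible and scalar-flat outside a compact set, with $\rho(0)<Y_*+\varepsilon$ and $\Vol_{g_0}(D_r)<\alpha$.

As $\rho$ is non-increasing, \eqref{barrier} shows that the continuous function $\Vol_{g(t)}(D_r)$ never reaches $\alpha$. By Lemma \ref{limits} and the strong maximum principle, a non-zero weak limit of the flow would give a positive solution of \eqref{nosol}. Hence every weak limit vanishes.
\end{proof}

\section{Open problems}

The examples in Theorem \ref{counter} (2) are admissible, but the singularity coming from $\partial B_4$ is not conical. We do not know whether $Y<Y_\ell$ can fail to give convergence on spaces with only isolated conical singularities in dimensions three and four. It would also be interesting to find a condition at the singular set, playing the role of the positive mass theorem in \cite{Br1,Br2}, that ensures convergence for all initial energies.

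\begin{thebibliography}{99}

\bibitem{ACM} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. 24 (2014).

\bibitem{BV1} E. Bahuaud and B. Vertman, \emph{Yamabe flow on manifolds with edges}, Math. Nachr. 287 (2014).

\bibitem{BV2} E. Bahuaud and B. Vertman, \emph{Long-time existence of the edge Yamabe flow}, J. Math. Soc. Japan 71 (2019).

\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to analysis and geometry, Johns Hopkins Univ. Press, 1981.

\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BF} M. Bonforte and A. Figalli, \emph{The Cauchy--Dirichlet problem for the fast diffusion equation on bounded domains}, arXiv:2308.08394.

\bibitem{Br1} S. Brendle, \emph{Convergence of the Yamabe flow for arbitrary initial energy}, J. Differential Geom. 69 (2005).

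\bibitem{Br2} S. Brendle, \emph{Convergence of the Yamabe flow in dimension 6 and higher}, Invent. Math. 170 (2007).

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).

\bibitem{CLV} G. Carron, J. O. Lye and B. Vertman, \emph{Convergence of the Yamabe flow on singular spaces with positive Yamabe constant}, Tohoku Math. J. 75 (2023), 561--615.

\bibitem{Davies} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge Univ. Press, 1989.

\bibitem{JX} T. Jin and J. Xiong, \emph{Bubbling and extinction for some fast diffusion equations in bounded domains}, arXiv:2008.01311.

\bibitem{Kim} S. Kim, \emph{Scalar curvature on noncompact complete Riemannian manifolds}, Nonlinear Anal. 26 (1996).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

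\bibitem{LV} J. O. Lye and B. Vertman, \emph{Long-time existence of Yamabe flow on singular spaces with positive Yamabe constant}, Anal. PDE 16 (2023); arXiv:2006.01544.

\bibitem{MaAn} L. Ma and Y. An, \emph{The maximum principle and the Yamabe flow}, in: Partial differential equations and their applications, World Scientific, 1999.

\bibitem{Roidos} N. Roidos, \emph{Conic manifolds under the Yamabe flow}, arXiv:1807.04139.

\bibitem{Schulz} M. B. Schulz, \emph{Yamabe flow on non-compact manifolds with unbounded initial curvature}, J. Geom. Anal. 30 (2020).

\bibitem{SS} H. Schwetlick and M. Struwe, \emph{Convergence of the Yamabe flow for ``large'' energies}, J. Reine Angew. Math. 562 (2003).

\bibitem{Shao} Y. Shao, \emph{The Yamabe flow on incomplete manifolds}, arXiv:1506.07018.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

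\bibitem{Via} J. Viaclovsky, \emph{Monopole metrics and the orbifold Yamabe problem}, Ann. Inst. Fourier 60 (2010).

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. 39 (1994).

\end{thebibliography}

\end{document}
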